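\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\bS}{\mathbb{S}}

\title[Real zeroes of sparse systems]
{Real zeroes of sparse systems: circuits in every dimension and Delannoy numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bertrand, Bihan, and Sottile proved the sharp bound $2n+1$ for the number of real solutions to $n$ equations supported on a primitive circuit in $\Z^n$. We extend their theorem in two directions. For $n-d$ generic equations, the real solution set has total Betti number at most $\sum_{i\le d}\binom ni+2\binom n{d+1}$. This is sharp for all $n$ and $d$, and there is a similar sharp bound for near circuits. For $n$ equations with a primitive support of $n+k+1$ points, we construct systems with $\sum_j2^j\binom nj\binom kj$ real solutions. This Delannoy number is the exact maximum for solutions that remain non-degenerate when the monomials are multiplied by arbitrary phases. That restriction costs nothing for circuits, but it cannot be removed in general.
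\end{abstract}
\maketitle

\section*{Introduction}

A generic system of $n$ polynomials with support $\calA\subset\Z^n$ has $v(\calA)$ solutions in $(\C^*)^n$, where $v(\calA)$ is the normalized volume of the convex hull of $\calA$ \cite{Ko,Be}. Khovanskii \cite{Kh} found that the number of real solutions is bounded in terms of $n$ and $|\calA|$ alone. Suppose that $|\calA|=n+k+1$ and that $\calA$ is \emph{primitive}, which means that it affinely generates $\Z^n$. Then there are at most $\frac{e^4+3}{4}2^{\binom k2}n^k$ non-degenerate real solutions, by Bates, Bihan, and Sottile \cite{BaBS}.

Sharp bounds are rare. When $k=1$, so that $\calA$ is a \emph{circuit}, Bertrand, Bihan, and Sottile \cite{BBS} showed that the maximum is $2n+1$. They also treated primitive \emph{near circuits}
\[
  \calC\ =\ \{0,\ w_0,2w_0,\dotsc,kw_0,\ w_1,\dotsc,w_n\}\,,\qquad |\calC|=n+k+1\,,
\]
for which the maximum is $2kn+1$. Bihan \cite{Bi07} then found the sharp bounds for circuits that are not primitive. These proofs pass through a polynomial in one variable, which is no longer available if one removes an equation or adds a monomial in general position. We obtain sharp results in both situations.

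Write $b_*$ for the sum of the Betti numbers with coefficients in $\Z/2\Z$.

\begin{thmA}
Let $0\le d<n$. The zero set in $(\R^*)^n$ of $n-d$ generic real polynomials supported on a primitive near circuit with $n+k+1$ points satisfies
\[
   b_*\ \le\ \sum_{i=0}^d\binom ni\ +\ 2k\binom n{d+1}\,.
\]
This bound is attained for every $n$, $k$, and $d$.
\end{thmA}

For circuits, the bound is $2n+1$ for points, $n^2+1$ for curves, and $2^n+1$ for hypersurfaces. Earlier work in positive dimension, such as \cite{BS09,BHT}, concerns hypersurfaces in a single orthant. We know of no earlier sharp bound for complete intersections of positive dimension on these supports in the whole real torus.

For arbitrary supports, the role of $2n+1$ is taken by the \emph{Delannoy number}
\[
   D(n,k)\ :=\ \sum_{j\ge0}2^j\binom nj\binom kj\,.
\]
Thus $D(n,1)=2n+1$ and $D(n,2)=2n^2+2n+1$. Multiply each monomial of a system by a complex number of modulus one, the same in all equations, and let these numbers vary. Call a solution \emph{stable} if it can always be continued without degenerating or leaving the torus (Definition~\ref{D:stable}). The solutions produced by combinatorial patchworking are stable. When the support is a circuit, all non-degenerate solutions become stable after an arbitrarily small perturbation.

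\begin{thmB}
For all $n,k\ge1$, some system of $n$ real polynomials with a primitive support of $n+k+1$ points has $D(n,k)$ stable, hence non-degenerate, real solutions. No such system has more than $D(n,k)$ stable real solutions.
\end{thmB}

Each theorem contains the sharp bound $2n+1$. We prove Theorem~B for supports of any index, and for non-degenerate circuits this recovers the bounds of \cite{Bi07}.

Products of circuit systems, as in \cite{BRS}, have $(2\lfloor n/k\rfloor+1)^k$ real solutions. Recently Bihan \cite{Bi26} and Wang and Wang \cite{WW} constructed systems with $\binom{n+k}{k}$ positive solutions. This improved the bounds of \cite{BSS}, where Delannoy numbers arise from a different construction. For fixed $k$ we have $D(n,k)\sim(2n)^k/k!$, which exceeds these two counts by the factors $k^k/k!$ and $2^k$. For $k=n$ the two counts are $3^n$ and about $4^n$, while $D(n,n)=(3+2\sqrt2)^{n+o(n)}$.

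It is natural to ask whether $D(n,k)$ bounds all non-degenerate real solutions. It does not: we give a primitive system with $n=2$ and $k=4$ having at least $43>D(2,4)$ of them. For general supports we do not improve the known upper bounds on the number of all real solutions.

Our upper bounds begin as Gale duality does \cite{BS07}, by writing the system as monomial equations $\Phi=1$ on a variety $W$ that does not depend upon the exponents. We relax these equations to $|\Phi|=1$. The top homology of the resulting set injects into that of $W$, and complex conjugation turns this into information about real points.

Section~1 sets up this framework. Section~2 describes systems that attain the bound of Theorem~A, and Section~3 proves that bound. Section~4 bounds the number of stable solutions. Section~5 gives the matching construction, which builds on that of \cite{Bi26}, and the example with $43$ solutions.

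\section{Basics on lifts of sparse systems}\label{S:basics}

Throughout, $\calA\subset\Z^n$ is finite, contains $0$, and spans $\R^n$. A polynomial has \emph{support} $\calA$ if it is a linear combination of the monomials $x^w$, $w\in\calA$. Solutions are always taken in $(\C^*)^n$. A statement holds for \emph{generic} systems if it holds outside a proper algebraic subset of the space of coefficients. Homology and cohomology have coefficients in $\F=\Z/2\Z$, and $\bS\subset\C^*$ is the unit circle.

The \emph{index} of $\calA$ is that of the lattice $\Z\calA$ in $\Z^n$. If it is odd, then passing to a basis of $\Z\calA$ makes the support primitive and induces a bijection on real solutions \cite[Remark~1.5]{BBS}.

\subsection{Lifts}\label{S:lifts}
A \emph{$c$-lift} of $\calA$ is a set $\calB\subset\Z^{n+c}$ that contains $0$ and spans $\R^{n+c}$, together with a homomorphism $\pi\colon\Z^{n+c}\to\Z^n$ mapping $\calB$ bijectively onto $\calA$. It gives homomorphisms
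\[
  (\C^*)^n\ \xrightarrow{\ \varphi\ }\ (\C^*)^{n+c}\ \xrightarrow{\ \Phi\ }\ (\C^*)^c\,.
\]
Here $\varphi(x)^b=x^{\pi(b)}$, and the components of $\Phi$ are monomials whose exponents form a basis of $\ker\pi$. As $\ker\pi$ is a direct summand, $\Phi$ is a coordinate projection in suitable monomial coordinates. The map $\varphi$ is a finite covering of $\ker\Phi$. If $\calA$ is primitive, then $\pi$ is surjective and $\varphi$ is an isomorphism onto $\ker\Phi$ defined over $\R$.

Consider polynomials with support $\calA$ and common zero set $X\subset(\C^*)^n$. Replacing $x^{\pi(b)}$ by $u^b$ for $b\in\calB$ gives polynomials with support $\calB$. Let $W\subset(\C^*)^{n+c}$ be their zero set, so that $X=\varphi^{-1}(W)$, and put
\begin{equation}\label{E:Y}
   G\ :=\ \Phi^{-1}(\bS^c)\qquad\text{and}\qquad Y\ :=\ W\cap G\,.
\end{equation}

\subsection{Results from topology}
We use the following standard facts.

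\begin{prop}\label{P:facts}\
\begin{enumerate}
\item[(i)] If a closed semialgebraic set $V\subset(\C^*)^N$ is invariant under complex conjugation, then $b_*(V\cap\R^N)\le b_*(V)$.
\item[(ii)] Let $V\subset(\C^*)^N$ be defined by $N-e$ generic polynomials whose common support affinely spans $\R^N$, where $e\ge0$. Then $V$ is smooth of pure dimension $e$, and $H^i(V)=0$ for $i>e$. The restriction $H^i((\C^*)^N)\to H^i(V)$ is bijective for $i<e$ and injective for $i=e$.
\item[(iii)] A regular function on a complex variety is a locally trivial topological fibration over the complement of a finite subset of $\C$.
\item[(iv)] If $V$ is the intersection of $(\C^*)^N$ with an affine subspace of $\C^N$, then $H_*(V)\to H_*((\C^*)^N)$ is injective.
\end{enumerate}
\end{prop}

Part (i) is Smith's inequality \cite[Ch.~III]{Br}. Part (ii) combines the theorem of Andreotti and Frankel \cite{AF} with the Lefschetz theorem for the torus; see \cite{Ok} or \cite[Part~II, \S1.2]{GM}. For (iii), see \cite{Ve}. Part (iv) is dual to Brieskorn's theorem that the integral cohomology of a hyperplane complement is free and is generated by logarithmic forms \cite[Ch.~5]{OT}.

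\subsection{Cycles on which monomials have modulus one}
Both upper bounds depend on the next lemma. It is a form of the theorem of Andreotti and Narasimhan on Runge pairs \cite{AN}. We include the proof, as $Y$ may be singular and unbounded.

\begin{lemma}\label{L:Runge}
If $W$ is smooth of pure dimension $e$, then $H_e(Y)\to H_e(W)$ is injective. Equivalently, $H^e(W)\to H^e(Y)$ is surjective.
\end{lemma}

\begin{proof}
The map $u\mapsto(u,u^{-1})$ embeds $W$ as a closed submanifold of $\C^{2(n+c)}$. Let $\sigma$ be the squared norm in this embedding. It is proper and strictly plurisubharmonic on $W$, and $\sigma\ge1$. The function
\[
   \rho\ :=\ \sum_{j=1}^c\bigl(|\Phi_j|^2+|\Phi_j|^{-2}-2\bigr)
\]
is plurisubharmonic and non-negative on $W$, and its zero set is $Y$.

Let $\gamma$ be an $e$-cycle in $Y$ that bounds in $W$. It lies in $Y_R:=Y\cap\{\sigma\le R\}$ for some $R$. This compact semialgebraic set is a retract of an open subset $U$ of $W$. The compact sets $K_t:=\{\sigma+t\rho\le R+1/t\}$ decrease to $Y_R$ as $t\to\infty$, so we may fix $t>0$ with $K_t\subset U$.

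Choose $\delta>0$ with $(1+\delta)R<(1-\delta)(R+1/t)$. Adding to $\sigma+t\rho$ a general real linear form on $\C^{2(n+c)}$ of norm at most $\delta$ gives a strictly plurisubharmonic Morse function $\psi$ on $W$ such that
\[
   (1-\delta)(\sigma+t\rho)\ \le\ \psi\ \le\ (1+\delta)(\sigma+t\rho)\,.
\]
In particular, $\psi$ is proper. Let $a$ be a regular value between $(1+\delta)R$ and $(1-\delta)(R+1/t)$, and set $W_a:=\{\psi\le a\}$. Then $Y_R\subset W_a\subset U$.

By strict plurisubharmonicity, every critical point of $\psi$ has index at most $e$. Hence $H_{e+1}(W,W_a)=0$, and so $\gamma$ bounds in $W_a$. Applying the retraction shows that it bounds in $Y_R$.
\end{proof}

\section{A family of systems with large Betti numbers}\label{S:family}

Let $w_0:=(-2,\dotsc,-2)$ and let $w_1,\dotsc,w_n$ be the standard basis of $\Z^n$. The corresponding near circuit is primitive. We consider systems with this support of the form
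\begin{equation}\label{E:family}
   Cx\ =\ g(\epsilon\, x^{w_0})\,,
\end{equation}
where $C$ is a real $(n-d)\times n$ matrix, $g$ is a column of $n-d$ real univariate polynomials of degree $k$, and $\epsilon>0$.

\begin{thm}\label{T:family}
For $0\le d<n$ and $k\ge1$, there are generic systems \eqref{E:family} whose real zero set $X(\R)$ satisfies
\[
   b_*(X(\R))\ \ge\ \sum_{i=0}^d\binom ni+2k\binom n{d+1}\,.
\]
\end{thm}

\begin{ex}
Let $n=2$ and $d=k=1$. For small $\epsilon$, the curve $x^2y^2(1-x-y)=\epsilon$ has an oval in the positive quadrant and an arc in each of the other three. Its total Betti number is $5$.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{T:family}]
Take $C$ with all maximal minors non-zero, and set
\[
   E\ :=\ \{(z,x)\in\R\times\R^n\mid Cx=g(z)\}\ \simeq\ \R^{d+1}\,.
\]
Then $X(\R)$ is the level set $\Phi=\epsilon$ of the function $\Phi:=zx_1^2\dotsb x_n^2$ on $E$. A \emph{chamber} is a connected component of the subset of $E$ where $\Phi>0$.

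For each subset $S\subset\{1,\dotsc,n\}$ of cardinality $d+1$, eliminating the variables $x_i$ with $i\notin S$ identifies $E$ with a hypersurface
\begin{equation}\label{E:hS}
   \sum_{i\in S}\alpha_{S,i}\,x_i\ =\ h_S(z)\,,\qquad\text{where every }\alpha_{S,i}\ne0\,.
\end{equation}
If $g$ is the product of $(z-1)\dotsb(z-k)$ with a general constant vector, then every $h_S$ has $k$ simple positive roots. This is an open condition, so we may assume both that it holds and that $(C,g)$ is generic. In particular, at most $d+1$ of the $x_i$ vanish at any point of $E$.

Each root $\zeta$ of each $h_S$ determines a point $v\in E$ at which $z=\zeta$ and $x_i=0$ for $i\in S$. These $k\binom n{d+1}$ points are distinct. Near $v$, the $x_i$ with $i\in S$ are coordinates on $E$ and the other $x_i$ do not vanish. Multiply \eqref{E:hS} by $\pm1$ so that $h_S$ is positive just to the left of $\zeta$. Let $P_v$ be the chamber containing the points near $v$ at which $\alpha_{S,i}x_i>0$ for all $i\in S$. These inequalities persist on $P_v$, so on $P_v$ we have
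\[
   0<\alpha_{S,i}\,x_i\le h_S(z)\quad(i\in S)\qquad\text{and hence}\qquad 0<z<\zeta\,.
\]
Thus $P_v$ is bounded, and $v$ is the only point of its closure at which $z$ is maximal. We have found $k\binom n{d+1}$ distinct bounded chambers.

Next, fix a value of $z$ larger than every root of every $h_S$. The corresponding slice of $E$ is an affine space of dimension $d$, in which the equations $x_i=0$ define $n$ hyperplanes in general position. They cut it into $\sum_{i\le d}\binom ni$ regions. These regions have different sign vectors, so they lie in distinct chambers, none of which is a $P_v$.

The function $\Phi$ vanishes on the boundary of each chamber, and that boundary is non-empty. So for small $\epsilon$ the level set $\Phi=\epsilon$ meets all the chambers that we have found. The system \eqref{E:family} is generic for all but finitely many $\epsilon$. For such $\epsilon$, the part of $X(\R)$ in a bounded chamber is a non-empty closed $d$-manifold, which has at least two points if $d=0$. It therefore contributes at least $2$ to $b_*$. Each of the other chambers contributes at least $1$.
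\end{proof}

\section{Upper bounds in every dimension}\label{S:upper}

We first prove a bound for any $1$-lift of a primitive support, and then evaluate it for near circuits.

\subsection{A bound from the Euler characteristic}

\begin{thm}\label{T:lift}
Let $\calB$ be a $1$-lift of a primitive set $\calA\subset\Z^n$, and let $0\le d<n$. For a generic system of $n-d$ real polynomials with support $\calA$,
\[
   b_*(X(\R))\ \le\ \sum_{i=0}^d\binom ni\ +\ 2\,|\chi(W)|\,.
\]
\end{thm}

The Euler characteristic $\chi(W)$ depends only upon $\calB$ and $d$. In contrast, the Betti numbers of the complex variety $X$ grow with the projection $\pi$.

\begin{proof}
We identify $X$ with the fibre of $\Phi\colon W\to\C^*$ over $1$. By Proposition~\ref{P:facts}(iii), this map is a fibration away from finitely many values. The fibre over a real number $r$ near $1$ is the zero set of a nearby system, whose coefficients differ from the given ones by powers of $r$. By semialgebraic triviality \cite{Ha}, the number $b_*(X(\R))$ is locally constant among generic systems. Passing to such a nearby system, we may therefore assume that $\Phi\colon Y\to\bS$ is a fibration with fibre $X$.

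Let $\theta$ denote the pullback along $\Phi$ of the generator of $H^1(\C^*)$, on any of our spaces. It is the class of the double covering
\[
   \widetilde Y\ :=\ \{(u,y)\in Y\times\C^*\mid y^2=\Phi(u)\}\ \longrightarrow\ Y\,.
\]
At a real point of $\widetilde Y$ we have $y=\pm1$ and $\Phi(u)=1$, so the real part of $\widetilde Y$ consists of two copies of $X(\R)$. The Gysin sequence gives $b_*(\widetilde Y)=2\dim Q$, where $Q:=H^*(Y)/\theta H^*(Y)$. Smith's inequality now yields
\begin{equation}\label{E:Smith}
   b_*(X(\R))\ \le\ \dim Q\,.
\end{equation}

We estimate the graded pieces $Q^i$. The ring $\Lambda:=H^*((\C^*)^{n+1})=H^*(G)$ is an exterior algebra on $n+1$ generators, one of which is $\theta$. Thus both $\theta\Lambda^i$ and $\Lambda^i/\theta\Lambda^{i-1}$ have dimension $\binom ni$. We will also use the identity
\begin{equation}\label{E:binom}
   \sum_{i=0}^j(-1)^{j-i}\binom{n+1}i\ =\ \binom nj\qquad(j\ge-1)\,.
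\end{equation}

The variety $W$ has dimension $d+1$. By Proposition~\ref{P:facts}(ii), we have $H^i(W)=\Lambda^i$ for $i\le d$ and $\Lambda^{d+1}\subset H^{d+1}(W)$. Together with \eqref{E:binom}, this gives
\begin{equation}\label{E:mu}
   \dim H^{d+1}(W)/\theta H^d(W)\ =\ b_{d+1}(W)-\binom nd\ =\ |\chi(W)|\,.
\end{equation}

The inclusion $Y\subset G$ is a map of fibrations over $\bS$, which on fibres is the inclusion $X\subset(\C^*)^n$. Compare the two Wang sequences, using Proposition~\ref{P:facts}(ii) for $X$. The five lemma shows that $\Lambda^i\to H^i(Y)$ is bijective for $i<d$ and injective for $i=d$. The Wang sequence of $Y$ also shows that $\chi(Y)=0$ and that $H^i(Y)=0$ for $i>d+1$. By \eqref{E:binom},
\begin{equation}\label{E:bd}
   b_d(Y)\ =\ b_{d+1}(Y)+\binom n{d-1}\,.
\end{equation}

For $i<d$, we conclude that $\dim Q^i=\binom ni$. In degree $d$, the subspace $\theta H^{d-1}(Y)$ is the injective image of $\theta\Lambda^{d-1}$. Hence \eqref{E:bd}, Lemma~\ref{L:Runge}, and \eqref{E:mu} give
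\[
   \dim Q^d\ =\ b_{d+1}(Y)\ \le\ b_{d+1}(W)\ =\ \binom nd+|\chi(W)|\,.
\]
Finally, Lemma~\ref{L:Runge} shows that $Q^{d+1}$ is a quotient of the space in \eqref{E:mu}, so its dimension is at most $|\chi(W)|$. Substituting these estimates into \eqref{E:Smith} proves the theorem.
\end{proof}

\subsection{Near circuits}
For a primitive near circuit, there is a unique linear relation among $w_0,\dotsc,w_n$ up to scale. As in \cite{BBS}, let $\nu$ be the number of vectors among $w_1,\dotsc,w_n$ that occur in it. We allow $\nu=1$.

\begin{thm}\label{T:near}
Let $0\le d<n$. For a generic system of $n-d$ real polynomials supported on a primitive near circuit with $n+k+1$ points,
\begin{equation}\label{E:near}
   b_*(X(\R))\ \le\ \sum_{i=0}^d\binom ni+2k\binom n{d+1}-2k\binom{n-\nu}{d+1}\,.
\end{equation}
\end{thm}

\begin{proof}
We use the $1$-lift $\calB=\{0,e_0,\dotsc,ke_0,e_1,\dotsc,e_n\}$ with $\pi(e_i)=w_i$. Then
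\[
   W\ =\ \{(z,u)\in\C^*\times(\C^*)^n\mid Cu=g(z)\}\,,
\]
where $C$ is a generic matrix and $g$ is a column of generic polynomials of degree $k$. For $S\subset\{1,\dotsc,n\}$, let $W_S\subset\C^*\times\C^n$ be defined by $Cu=g(z)$ and $u_i=0$ for $i\in S$. Additivity of the Euler characteristic gives $\chi(W)=\sum_S(-1)^{|S|}\chi(W_S)$.

If $|S|\le d$, then $W_S\simeq\C^*\times\C^{d-|S|}$ has Euler characteristic zero. If $|S|=d+1$, then $W_S$ has $k$ points, one for each root of the polynomial $h_S$ of \eqref{E:hS}. If $|S|>d+1$, then $W_S$ is empty. Thus $|\chi(W)|=k\binom n{d+1}$, and Theorem~\ref{T:lift} gives \eqref{E:near} when $\nu=n$.

We continue by induction on $n$, with $\nu$ and $k$ fixed. Write $B(n,d)$ for the right side of \eqref{E:near}. The inequality also holds for $d=n$, when $X$ is the whole torus and $B(n,n)=2^n$. It holds as well for $d=-1$, when $X$ is empty and $B(n,-1)=0$.

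Suppose that $\nu<n$ and that $w_n$ does not occur in the relation. Then $\Z^n$ is the direct sum of $\Z w_n$ and the lattice generated by the other $w_i$. In suitable coordinates, and after Gaussian elimination, the system is
\[
   x_n\ =\ f_0\,,\qquad f_1\ =\ \dotsb\ =\ f_{n-d-1}\ =\ 0\,.
\]
Here the $f_i$ are generic polynomials supported on a primitive near circuit in $\Z^{n-1}$ with the same $\nu$ and $k$. Hence $X(\R)\simeq X'\setminus X''$, where $X'\subset(\R^*)^{n-1}$ is defined by $f_1,\dotsc,f_{n-d-1}$ and $X''\subset X'$ by $f_0$. All three sets are manifolds. The exact sequence in compactly supported cohomology and Poincar\'e duality give
\[
  b_*(X(\R))\ \le\ b_*(X')+b_*(X'')\ \le\ B(n-1,d)+B(n-1,d-1)\ =\ B(n,d)\,.\qedhere
\]
\end{proof}

Theorems~\ref{T:family} and~\ref{T:near} together prove Theorem~A.

\begin{rem}
By \eqref{E:near}, the bound of Theorem~A can be attained only if $\nu\ge n-d$. For $d=0$, the inequality \eqref{E:near} is the bound $2k\nu+1$ of \cite[\S5]{BBS}, which is improved there to $k(2\nu-1)+2$ when $w_0\notin2\Z^n$ and $\nu\ge2$. We do not claim that \eqref{E:near} is sharp when $d>0$ and $\nu<n$.
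\end{rem}

\section{Upper bounds for stable solutions}\label{S:stable}

From now on $|\calA|=n+k+1$ with $k\ge1$, and we consider square systems
\begin{equation}\label{E:system}
   \sum_{w\in\calA}c_{i,w}\,x^w\ =\ 0\,,\qquad i=1,\dotsc,n\,,
\end{equation}
with real coefficients. For $y\in(\C^*)^\calA$, the system \emph{rescaled by $y$} is the one with coefficients $c_{i,w}y_w$. Let $Z\subset(\C^*)^n\times\bS^\calA$ be the set of pairs $(x,\tau)$ such that $x$ solves the system rescaled by $\tau$. Such a pair is \emph{non-degenerate} if the Jacobian matrix of that system is invertible at $x$.

\begin{defn}\label{D:stable}
A solution $x$ of \eqref{E:system} is \emph{stable} if the connected component of $(x,1)$ in $Z$ is compact and consists of non-degenerate pairs.
\end{defn}

\subsection{Systems with stable solutions}
Stability is the typical behaviour on a logarithmic scale, where it fails only on the amoeba of a discriminant.

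\begin{prop}\label{P:typical}
Suppose that \eqref{E:system} has $v(\calA)$ non-degenerate complex solutions. Call $h\in\R^\calA$ \emph{good} if the system rescaled by $(e^{h_w})_{w\in\calA}$ has $v(\calA)$ stable complex solutions.
\begin{enumerate}
\item[(i)] The vectors that are not good lie within a bounded distance of a finite union of hyperplanes.
\item[(ii)] If $\calA$ is a circuit, then they lie on a finite union of hyperplanes.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Omega$ be the set of $y\in(\C^*)^\calA$ for which the rescaled system has $v(\calA)$ non-degenerate solutions. This is the largest possible number \cite{Ko,Be}. Hence $\Omega$ is open, and these solutions form a finite covering of it. If $e^h\bS^\calA\subset\Omega$, then the non-degenerate pairs for the rescaled system form a compact open subset of its set $Z$, and so $h$ is good.

As $\Omega$ is constructible and contains a neighbourhood of $1$, there is a non-zero polynomial $P$ that vanishes on its complement. Suppose that $h$ is far enough from each hyperplane $\langle\alpha-\beta,h\rangle=0$, where $\alpha\ne\beta$ are exponents of $P$. Then one term of $P$ dominates the sum of the others on $e^h\bS^\calA$. This proves (i).

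The set $\Omega$ is invariant under the subtorus $\{(a\xi^w)_{w\in\calA}\mid a\in\C^*,\ \xi\in(\C^*)^n\}$. For a circuit, this subtorus is the kernel of one monomial $y^\lambda$. The complement of $\Omega$ is then a finite union of fibres of $y^\lambda$, which excludes only finitely many values of $\langle\lambda,h\rangle$.
\end{proof}

Combinatorial patchworking \cite{St} gives stable solutions even if each equation has its own heights. Consider polynomials $\sum_{w\in\calA_i}c_{i,w}t^{h_{i,w}}x^w$ for $i=1,\dotsc,n$, where $\calA_i\subset\calA$ and $c_{i,w}\in\R^*$. A point $z\in\R^n$ is \emph{transversal} if, for each $i$, the maximum of $\langle w,z\rangle+h_{i,w}$ over $\calA_i$ is attained at exactly two points $w_i',w_i''$, and the $n$ vectors $w_i'-w_i''$ are linearly independent.

\begin{lemma}\label{L:Viro}
Let $z$ be transversal, and let $\xi$ be a real solution of the binomial system
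\[
   c_{i,w_i'}\,\xi^{w_i'}+c_{i,w_i''}\,\xi^{w_i''}\ =\ 0\,,\qquad i=1,\dotsc,n\,.
\]
For all large $t$, the full system has a stable real solution with $x_i=t^{z_i}(\xi_i+o(1))$.
\end{lemma}

\begin{proof}
Substitute $x_i=t^{z_i}\xi_i$ and divide each equation by its largest power of $t$. As $t\to\infty$, the system rescaled by $\tau$ converges to the binomial system rescaled by $\tau$. The convergence is uniform, with derivatives, on compact subsets of $(\C^*)^n\times\bS^\calA$.

The set of solution pairs of the binomial system is compact, and all of these pairs are non-degenerate. Let $U$ be a compact neighbourhood of this set on which the Jacobian is invertible. For large $t$, the Jacobian of the full system is invertible on $U$, and $Z$ does not meet the boundary of $U$. So $Z\cap U$ is compact and open in $Z$, and its pairs are non-degenerate. The real implicit function theorem provides the solution near $\xi$.
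\end{proof}

\subsection{The Delannoy bound}
Let $n-s$ be the rank of $\calA$ modulo $2$. Then $s$ is the number of even invariant factors of $\Z^n/\Z\calA$, and $s=0$ exactly when the index is odd. Set
\[
   D_s(n,k)\ :=\ 2^s\sum_{j\ge0}2^j\binom{n-s}j\binom{k+s}{k-j}\,,
\]
so that $D_0(n,k)=D(n,k)$.

\begin{thm}\label{T:stable}
The system \eqref{E:system} has at most $D_s(n,k)$ stable real solutions.
\end{thm}

\begin{proof}
We may assume that there is a stable real solution, so the equations are linearly independent. Write $\calA=\{0,w_1,\dotsc,w_N\}$ with $N=n+k$, and use the $k$-lift $\calB=\{0,e_1,\dotsc,e_N\}$ with $\pi(e_j)=w_j$. Then $W$ is the intersection of $(\C^*)^N$ with an affine subspace of dimension $k$.

We first attach a torus to each stable real solution. The homomorphism
\[
   q\colon(\C^*)^n\times\bS^\calA\ \longrightarrow\ G\,,\qquad
   (x,\tau)\ \longmapsto\ \bigl(\tau_0^{-1}\tau_{w_j}x^{w_j}\bigr)_{j=1}^N\,,
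\]
is surjective, its kernel is isomorphic to $\bS^{n+1}$, and $Z=q^{-1}(Y)$. It therefore induces a bijection between the components of $Z$ and those of $Y$. For fixed $\tau$, it is a local isomorphism onto a fibre of $\Phi$. Thus $(x,\tau)\in Z$ is non-degenerate exactly when $\Phi|_W$ is a local isomorphism at $q(x,\tau)$.

Let $x$ be a stable real solution, and let $T$ be the component of $Y$ containing $p:=\varphi(x)$. Then $\Phi\colon T\to\bS^k$ is a finite covering. So $T$ is a compact $k$-dimensional torus, with a group structure for which $p$ is the identity and $\Phi$ is a homomorphism. Complex conjugation preserves $T$, fixes $p$, and covers inversion on $\bS^k$. By uniqueness of lifts, it is inversion on $T$. The real points of $T$ are therefore its $2^k$ points of order at most two.

Let $\mathcal T$ be the set of components of $Y$ that arise in this way. Their fundamental classes are linearly independent in $H_k(Y)$. By Lemma~\ref{L:Runge} and Proposition~\ref{P:facts}(iv), their images
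\[
   \omega_T\ \in\ H_k((\C^*)^N)\ =\ {\textstyle\bigwedge^k}\,\F^N\qquad(T\in\mathcal T)
\]
are linearly independent. The inclusion of $T$ in $(\C^*)^N$ is homotopic to a homomorphism. Hence $\omega_T$ is the exterior product of the images in $H_1((\C^*)^N)=\F^N$ of a basis of $H_1(T)$. Since $\omega_T\ne0$, the group $H_1(T)$ embeds as a subspace $V_T\subset\F^N$ of dimension $k$.

Next we count the real solutions belonging to one torus. A real point $p'$ of $T$ equals $\gamma(1/2)$ for some homomorphism $\gamma\colon\R/\Z\to T$, and $p'\mapsto[\gamma]$ is a bijection from the real points of $T$ to $V_T$. As $\gamma(-t)=\overline{\gamma(t)}$, the argument of the coordinate $u_j$ changes by equal amounts on the two halves of $\gamma$. So the winding number of $u_j$ along $\gamma$ is odd exactly when $p'_j/p_j<0$. In other words, $[\gamma]\in\F^N$ is the sign vector of $p'/p$.

If $p'=\varphi(x')$ with $x'$ real, then $p'/p=\varphi(x'/x)$ has its sign vector in the subspace
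\[
   K\ :=\ \bigl\{(\langle w_j,\eta\rangle)_{j=1}^N\ \big|\ \eta\in\F^n\bigr\}\,,
\]
which has dimension $n-s$. The kernel of $\varphi$ on $(\R^*)^n$ has $2^s$ elements. Thus at most $2^{s+j(T)}$ real solutions map to $T$, where $j(T):=\dim(V_T\cap K)$.

It remains to sum over $\mathcal T$. If $j(T)\ge i$, then $\omega_T$ lies in the subspace $\bigl(\bigwedge^iK\bigr)\wedge\bigl(\bigwedge^{k-i}\F^N\bigr)$. Extending a basis of $K$ to one of $\F^N$ shows that this subspace has dimension $\sum_{j\ge i}\delta_j$, where $\delta_j:=\binom{n-s}j\binom{k+s}{k-j}$. By linear independence, the number $m_i$ of tori with $j(T)\ge i$ is at most $\sum_{j\ge i}\delta_j$. Therefore
\[
   \sum_{T\in\mathcal T}2^{j(T)}\ =\ m_0+\sum_{i\ge1}2^{i-1}m_i\ \le\ \sum_{j\ge0}2^j\delta_j\,.
\]
Multiplying by $2^s$ completes the proof.
\end{proof}

\begin{rem}
Non-degenerate real solutions survive small perturbations. By Proposition~\ref{P:typical}(ii), \emph{every} system supported on a circuit thus has at most $D_s(n,1)=2^s(2n+1-s)$ non-degenerate real solutions. For $s=0$ this is the bound of \cite{BBS}. For general $s$ it is the bound of \cite[Theorem~B]{Bi07} for non-degenerate circuits.
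\end{rem}

\section{Constructions and sharpness}\label{S:construct}

\subsection{Systems that attain the Delannoy bound}

\begin{thm}\label{T:construct}
Let $n,k\ge1$ and $0\le s\le n$. There is a real system with $D_s(n,k)$ stable real solutions whose support has $n+k+1$ points and rank $n-s$ modulo $2$. When $s=0$, the support may be taken to be primitive.
\end{thm}

We start from systems of the kind introduced by Bihan \cite{Bi26}, which have alternating signs, exponents that vary geometrically, and heights that are linear in the index of the monomial. They give the case $s=n$. For the other cases we make those exponents even and add one odd monomial to each of $n-s$ equations. This requires the interpolation problem of \cite{Bi26} to be solvable for all subsets of the equations at once.

Put $m:=k+s$. Given integers $q_1,\dotsc,q_n\ge2$, define $a_0,\dotsc,a_m\in2\Z^n$ by
\[
   a_0:=0\qquad\text{and}\qquad a_l-a_{l-1}:=2\,(q_1^{m-l},\dotsc,q_n^{m-l})\,,
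\]
and set $L_l(z):=\langle a_l-a_{l-1},z\rangle$ for $1\le l\le m$.

\begin{lemma}\label{L:interpolate}
There exist $q_1,\dotsc,q_n$ and positive numbers $\gamma_1,\dotsc,\gamma_n$ with the following property. Let
\[
  I=\{i_1<\dotsb<i_j\}\subset\{1,\dotsc,n\}\quad\text{and}\quad
  J=\{l_1>\dotsb>l_j\}\subset\{1,\dotsc,m\}
\]
have the same cardinality $j\ge0$. Then the linear system
\begin{equation}\label{E:linear}
   L_{l_a}(z)=\gamma_{i_a}\quad(1\le a\le j)\,,\qquad z_i=0\quad(i\notin I)
\end{equation}
has a unique solution. It satisfies $z_i>0$ for $i\in I$, and $L_l(z)\ne\gamma_i$ for all $l$ and all $i\notin I$.
\end{lemma}

\begin{proof}
Choose $\gamma_1,q_1,\gamma_2,q_2,\dotsc$ in turn so that
\[
   \gamma_1>1\,,\qquad q_i>2n\gamma_i\,,\qquad \gamma_{i+1}>2n\gamma_iq_i^m\,.
\]
In the unknowns $\zeta_b:=2q_{i_b}^{m-l_b}z_{i_b}/\gamma_{i_b}$, the first $j$ equations become
\[
   \sum_{b=1}^j\frac{\gamma_{i_b}}{\gamma_{i_a}}\,q_{i_b}^{\,l_b-l_a}\,\zeta_b\ =\ 1\qquad(1\le a\le j)\,.
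\]
The diagonal coefficients equal $1$. For $b<a$ the coefficient is at most $\gamma_{i_b}q_{i_b}^m/\gamma_{i_a}$, and for $b>a$ it is at most $\gamma_{i_b}/q_{i_b}$. Both numbers are less than $1/(2n)$. So the matrix is $1+R$, where $R$ has operator norm less than $1/2$ for the maximum norm. It is invertible, and
\[
   |\zeta_b-1|\ \le\ \frac{\|R\|}{1-\|R\|}\ <\ 1\,.
\]
Thus each $\zeta_b$ is positive.

At the solution, $L_l(z)$ is a linear function of the $\gamma_i$ with $i\in I$. A small general perturbation of $\gamma_1,\dotsc,\gamma_n$ therefore ensures the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:construct}]
Take the $q_i$ and $\gamma_i$ from Lemma~\ref{L:interpolate}. For an odd integer $M>0$, consider the system
\begin{equation}\label{E:construction}
   \sum_{l=0}^m(-1)^l\,t^{-l\gamma_i}\,x^{a_l}\ =\
   \begin{cases} x_i^{-M}&\text{if }1\le i\le n-s\,,\\ 0&\text{if }n-s<i\le n\,.\end{cases}
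\end{equation}
Its support has $(m+1)+(n-s)=n+k+1$ points and rank $n-s$ modulo $2$.

Fix a pair $(I,J)$ as in the lemma such that $I$ contains every $i>n-s$. Let $z^*$ be the solution of \eqref{E:linear}. Its coordinates are non-negative, so $L_l(z^*)$ decreases with $l$, and it does so strictly unless $I$ is empty. The sequence
\[
   H_{i,l}(z)\ :=\ \langle a_l,z\rangle-l\gamma_i\,,\qquad l=0,\dotsc,m\,,
\]
has increments $L_l(z)-\gamma_i$, and so it is concave at $z=z^*$. For $i=i_a\in I$, its maximum is attained exactly at $l_a-1$ and $l_a$. For $i\notin I$ no increment vanishes, so its maximum is attained at a single index $l(i)$.

Now consider the linear system
\begin{equation}\label{E:linearM}
   L_{l_a}(z)=\gamma_{i_a}\quad(1\le a\le j)\,,\qquad
   z_i+\tfrac1M H_{i,l(i)}(z)=0\quad(i\notin I)\,.
\end{equation}
It tends to \eqref{E:linear} as $M\to\infty$. For large $M$ it is therefore non-singular, and its solution $z$ is close to $z^*$. At $z$, each sequence $H_{i,l}$ has the same maximizing indices as at $z^*$. The monomial $x_i^{-M}$ has weight $-Mz_i$. For $i\in I$, this weight is less than $H_{i,0}=0$. For $i\notin I$, it equals $H_{i,l(i)}(z)$. As \eqref{E:linearM} is non-singular, $z$ is transversal for \eqref{E:construction}. In particular, the support spans $\R^n$.

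The binomial system at $z$ is
\[
   \xi^{a_l-a_{l-1}}=1\quad(l\in J)\,,\qquad
   \xi_i^{-M}=(-1)^{l(i)}\xi^{a_{l(i)}}\quad(i\notin I)\,.
\]
Since the $a_l$ are even and $M$ is odd, it has the $2^{|I|}$ real solutions given by $\xi_i=\pm1$ for $i\in I$ and $\xi_i=(-1)^{l(i)}$ for $i\notin I$.

Fix $M$ large enough for all pairs $(I,J)$. The maximizing monomials at $z$ determine $(I,J)$, so different pairs give different transversal points. By Lemma~\ref{L:Viro}, for large $t$ the number of stable real solutions is at least
\[
   \sum_{(I,J)}2^{|I|}\ =\ \sum_{j\ge0}2^{s+j}\binom{n-s}j\binom{k+s}{s+j}\ =\ D_s(n,k)\,.
\]
Theorem~\ref{T:stable} gives equality.

If $s=0$, then the index is odd and we pass to a basis of the lattice generated by the support. This preserves real solutions. It also preserves stability, as it does not change the sets $W$ and $Y$ in the proof of Theorem~\ref{T:stable}.
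\end{proof}

Theorems~\ref{T:stable} and~\ref{T:construct} together prove Theorem~B.

\subsection{Stability cannot be omitted}
Wang and Wang \cite[Theorem~1.4]{WW} found two polynomials in two variables, with five monomials between them, that have eight non-degenerate positive solutions. We combine their system with the odd monomials used above.

\begin{thm}\label{T:43}
Some system with a primitive support of seven points in $\Z^2$ has at least $43$ non-degenerate real solutions, whereas $D(2,4)=41$.
\end{thm}

\begin{proof}
In logarithmic coordinates, the system of \cite{WW} spans a pencil of functions $\sum_{l=0}^4c_le^{\langle a_l,z\rangle}$ on $\R^2$ with eight non-degenerate common zeroes. Perturb the coefficients and exponents so that every non-zero member has at least four terms and no two of the ten differences $a_l-a_{l'}$ are parallel. Then no non-zero member vanishes identically on a line. By Descartes's rule, each has at most four zeroes on any line. In particular, the convex hull of the eight zeroes is a polygon.

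Choose as origin a point outside this polygon on the line through one of its edges. Take the two tangent rays from this point to the polygon as the positive coordinate half-axes, the first being the one along the edge. The eight zeroes lie in the closed positive quadrant. At least two are on the first open half-axis, and at least one is on the second.

By non-degeneracy, all but finitely many members of the pencil, up to scale, have simple zeroes at these points when restricted to the axes. The ratio of two independent members is not constant on either axis. So on each open half-axis, infinitely many members have a further simple zero that is not a common zero of the pencil. We may thus choose a basis $F_1,F_2$ such that $F_1$ has three simple zeroes on the first open half-axis and $F_2$ has two on the second.

Move the origin slightly, to a general point of the negative quadrant. The eight common zeroes now lie in the open quadrant. The five simple zeroes persist on the new half-axes and are not common zeroes, and neither $F_i$ vanishes at the origin. These conditions are open. After perturbing the exponents, dividing by $e^{\langle a_0,z\rangle}$, and rescaling $z$, we may assume that $a_0=0$ and that every $a_l\in2\Z^2$. With $z_i=\log|x_i|$, the $F_i$ become Laurent polynomials in $x$. For a large odd integer $M$, consider the system
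\begin{equation}\label{E:43}
   F_1\ =\ x_1^{-M}\,,\qquad F_2\ =\ x_2^{-M}\,.
\end{equation}
Its support has seven points and odd index.

Let $p$ be one of the eight common zeroes, one of the five zeroes on the axes, or the origin, and let $I:=\{i\mid p_i>0\}$. Choose the sign of $x_i$ freely for $i\in I$, and give $x_i$ the sign of $F_i(p)$ for $i\notin I$. In that orthant and for $z$ near $p$, the system \eqref{E:43} is equivalent to
\[
   F_i(z)\mp e^{-Mz_i}=0\quad(i\in I)\,,\qquad
   z_i+\tfrac1M\log|F_i(z)|=0\quad(i\notin I)\,.
\]
As $M\to\infty$, this converges near $p$, with first derivatives, to a system having $p$ as a non-degenerate solution. So $p$ contributes $2^{|I|}$ non-degenerate real solutions. The total is $8\cdot4+5\cdot2+1=43$. Passing to a basis of the lattice generated by the support makes the system primitive.
\end{proof}

\end{document}
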